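\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
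\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\TA}{\mathrm{T}\hat A}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Str}{\operatorname{Str}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\trd}{\operatorname{tr}_{\mathrm d}}
\newcommand{\strd}{\operatorname{str}_{\mathrm d}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\hol}{\operatorname{hol}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\fp}{\operatorname{f.p.}}

\begin{document}

\title[Global anomalies on Lorentzian manifolds]{Witten's global anomaly formula on Lorentzian manifolds with non-compact Cauchy hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quantized chiral Dirac field on an arbitrary even-dimensional globally hyperbolic spin manifold. The scattering by a compactly supported change of the metric, the gauge field and the potential is implemented on the Fock space up to a phase. The implementers form a line bundle, on which the renormalized current and stress tensor define a connection. We prove that its holonomy is given by an eta-invariant and its curvature by the Atiyah-Singer integrand. This is a Lorentzian version of the theorem of Bismut and Freed. It requires no spectral gap and no condition at spatial infinity. As an application we show that on $\RR^4$ the usual anomaly cancellation conditions are necessary and sufficient for the existence of a unitary, causal, gauge and diffeomorphism invariant scattering matrix. The fermions of the Standard Model have such a scattering matrix on every globally hyperbolic spin 4-manifold.
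\end{abstract}

\maketitle

\section{Introduction}\label{S:introduction}

B\"ar and Strohmaier, \cite{BS19}, proved an Atiyah-Patodi-Singer (APS) index theorem for the Dirac operator on a spatially compact globally hyperbolic manifold, and deduced from it the chiral anomaly, \cite{BS16}. Braverman, \cite{Br}, pointed out that a rigorous theory of anomalies should also cover spatially non-compact spacetimes. He proved the index theorem on such spacetimes for operators whose potential grows at infinity, by showing that the index is not changed by a Wick rotation. Local, asymptotically static and equivariant versions were found later, \cite{BSloc,ShW,IR}.

These theorems describe the failure of a charge to be conserved. The anomalies which decide whether a theory of chiral fermions is \emph{consistent} are of a different kind. They are the obstructions to invariance under gauge transformations and diffeomorphisms, including those which are not homotopic to the identity. On a closed Riemannian manifold they are the curvature and the holonomy of the determinant line bundle, \cite{AS,W85,BF}, and Witten's formula expresses the holonomy by an eta-invariant. It was proved by Bismut and Freed, \cite{BF}, and by Cheeger, \cite{Ch}. However, a time-dependent Lorentzian background has in general no Riemannian continuation, so these results do not apply directly to quantum fields in real time.

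In this paper we prove Witten's formula for the Dirac field on the Fock space of an arbitrary even-dimensional globally hyperbolic spin manifold $M=\RR\times\Sigma$. The metric, the gauge field and the potential are classical and are varied in compact sets. Nothing is assumed about their behavior at infinity, and no perturbation series is used.

\subsection{The anomaly formula}\label{SS:Iformula}
A background $b$ defines a scattering operator $s(b)$ on the one-particle space. The operators on the Fock space which implement $s(b)$ form a complex line $\cL_b$. The current and the stress tensor, renormalized by Hadamard point splitting, prescribe how the phase of an implementer changes with $b$. In other words, they define a unitary connection $\n^\cL$ on $\cL$. Our main result, Theorem~\ref{T:main}, states that for a loop $\cM\to S^1$ of backgrounds, closed up to an isomorphism,
\begin{equation}\label{E:Imain}
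 \hol(\n^\cL)\ =\ \exp\Big(-2\pi i\,\Big[\,\xi(\cX)+\int_\cM \TA(\n^{\check g},\n^g)\wedge\ch(E)\,\Big]\Big).
\end{equation}
Here $\check g$ is the Wick rotation of the metric $g$, $\cX$ is a Riemannian compactification of $\cM$, $\xi(\cX)$ is the adiabatic limit of its reduced eta-invariant, and $\TA$ is a transgression form. It follows that the curvature of $\n^\cL$ is $2\pi i$ times the fiber integral of the Lorentzian form $\hat A(\n^g)\wedge\ch(E)$.

\subsection{The cancellation of anomalies}\label{SS:Icancellation}
In Section~\ref{S:anomalies} we use \eqref{E:Imain} to construct a unitary scattering matrix $\bS(b)$ which satisfies Bogoliubov's causality condition. We compute exactly how it changes under compactly supported gauge transformations and diffeomorphisms. Suppose that $\Sigma=\RR^3$ and that the left and the right handed fermions belong to representations $\rho_\pm$ of a compact group $G$. We show that \emph{an invariant causal scattering matrix exists if and only if}
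\[
 \tr\rho_+(v)=\tr\rho_-(v),\qquad \tr\rho_+(v)^3=\tr\rho_-(v)^3\qquad\text{for all }v\in\mathfrak g,
\]
\emph{and the homomorphism $\pi_4(G)\to\RR/\ZZ$ defined by the eta-invariant vanishes}. In particular, there is none for a single $SU(2)$ doublet. For the Standard Model we show that one exists for every three-dimensional $\Sigma$.

\subsection{Earlier work}\label{SS:Iearlier}
For gauge fields on Minkowski space the phase of the scattering matrix was studied by Scharf and Wreszinski, \cite{ScW}, and by Langmann and Mickelsson, \cite{LM,Mi}, who fix it by parallel transport. Buchholz and Fredenhagen, \cite{BuF}, found causal phases for a scalar field and perturbations of the Minkowski metric. Strohmaier, \cite{St}, proposed to regard the stress tensor as a connection. The curvature of such a connection is the obstruction to the perturbative agreement of Hollands and Wald, \cite{HW}. Zahn, \cite{Za}, derived local anomalies from the Hadamard parametrix.

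The closest work is that of Schenkel and Zahn, \cite{SZ}. They define global anomalies on globally hyperbolic manifolds by the same parallel transport and recover the $SU(2)$ anomaly. Their implementers are formal power series, and they leave open the existence of actual unitary operators. We know of no earlier Lorentzian version of the holonomy theorem.

\subsection{The method}\label{SS:Imethod}
Unlike the index, the holonomy is changed by the Wick rotation, so the spectral flow argument of \cite{BS19,Br} is not available. Instead we consider the metrics $g_z=z^2N^2dt^2+h$, which are Riemannian for $z>0$ and equal to $g$ for $z=-i$. We construct a holomorphic function on $\CC\setminus\{0\}$ whose values for $z>0$ are the Bismut-Freed holonomies, and whose value at $-i$ is the holonomy of $\n^\cL$. The solutions of the Dirac equation cannot be continued in $z$, since our data are only smooth. What can be continued is an almost conserved family of pseudodifferential projections on the time slices. The main observation is that the holonomy can be computed from \emph{any} such family.

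Several tools are borrowed. The almost conserved projections come from adiabatic theory, \cite{Ne}, and the relative determinant lines from \cite{PS,CMM}. Complex metrics are discussed in \cite{KS}. Point splitting and heat kernel regularization were compared, for scalar fields, in \cite{Mo}. The rotation in Section~\ref{S:reduction} is modeled on a proof of the relative index theorem, \cite{Bu}.

\section{The setting}\label{S:setting}

In this section we define the line bundle of implementers and its connection, and formulate the main theorem.

\subsection{Backgrounds}\label{SS:backgrounds}
Let $\Sigma$ be a connected spin manifold without boundary, of dimension $n=2m-1$, compact or not. Let $E=E_+\oplus E_-$ be a graded Hermitian bundle over $M:=\RR\times\Sigma$. A \emph{background} $b=(g,\n^E,\Phi)$ consists of a Lorentzian metric for which $dt$ is timelike, an even Hermitian connection, and an odd self-adjoint endomorphism of $E$. We fix a background $b_0$ for which the slices $\Sigma_t=\{t\}\times\Sigma$ are Cauchy hypersurfaces.

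Let $\cB$ be the set of backgrounds which are equal to $b_0$ outside of a compact set. The slices are Cauchy hypersurfaces for all of them. We describe a metric by its lapse, its shift and the metric of the slices; then $\cB$ is convex. A map from a manifold $Y$ to $\cB$ is \emph{smooth} if the data are smooth on $Y\times M$ and, locally in $Y$, are equal to $b_0$ outside of a fixed compact set. An \emph{isomorphism} $b\to b'$ is a diffeomorphism of $M$, with lifts to the spin structure and to $E$, which carries $b$ to $b'$ and is the identity outside of a compact set.

\subsection{The Dirac operator and the Wick rotation}\label{SS:Wick}
Let $SM$ be the spinor bundle and $\varepsilon$ its chirality operator. The bundle $\cS:=SM\otimes E$ is graded by
\[
 \cS^\pm\ =\ (S^\pm M\otimes E_+)\oplus(S^\mp M\otimes E_-).
\]
Let $D$ be the twisted Dirac operator and set $\DD:=D+\bPhi$, where $\bPhi:=\varepsilon\otimes\Phi$. The field equation is $\DD^+\psi=0$ for a section $\psi$ of $\cS^+$. Thus $E_\pm$ carry the fermions of the two chiralities. The potential $\bPhi$ anticommutes with the Clifford action $\gamma$; it may be a mass, a Yukawa coupling or a Callias potential.

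Let $\nu$ be the future unit normal to the slices, $N:=1/dt(\nu)$ and $h:=g+N^2dt^2$. Set
\[
 g_z\ :=\ z^2N^2dt^2+h,\qquad dV_z\ :=\ zN\,dt\,dA,\qquad z\in\cZ:=(0,\infty)\cup\{-i\},
\]
where $dA$ is the volume element of the slices. Then $g_{-i}=g$ and $dV_{-i}=-i\,dV_g$. We call $\check g:=g_1$ the \emph{Wick rotation} of $g$.

An orthonormal frame $e_1,\dots,e_n$ of a slice and the vector $e_0:=\nu/z$ form a (complex) orthonormal frame for $g_z$. So we can use the same graded bundle $\cS$ and the same skew-adjoint matrices $\gamma(e_a)$ for all $z$. We identify $\cS^+$ with $\cS^-$ by $\gamma(e_0)$. By the Gauss formula, the operator $\DD_z=D_z+\bPhi$ of the metric $g_z$ satisfies
\begin{equation}\label{E:Dt}
 \bD_t\ :=\ zN\,\DD_z^+\ =\ \n_t+z\cA .
\end{equation}
Here $\n_t$ is a derivative along $N\nu$ which preserves the $L^2$-product on the slices, and
$\cA=N^{1/2}\big(A+\gamma(e_0)^{-1}\bPhi\big)N^{1/2}$, where $A$ is the Dirac operator of the slice. Neither $\n_t$ nor $\cA$ depends on $z$, and $\cA$ is formally self-adjoint.

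We say that a quantity defined for $z\in\cZ$ is \emph{Laurent} if it is the restriction of a Laurent polynomial in $z$, whose coefficients are smooth in the remaining variables. The coefficients of $g_z$, $g_z^{-1}$ and $\DD_z$ are Laurent. Kernels of operators on spacetime are taken with respect to $dV_z$, and kernels of operators on a slice with respect to $dA$. We write $\trd$ and $\strd$ for the pointwise trace and supertrace of a kernel on the diagonal.

\subsection{The scattering operator}\label{SS:scattering}
For $z=-i$ the field equation defines unitary evolution operators $Q(t,t'):L^2(\Sigma_{t'})\to L^2(\Sigma_t)$. Let $\cH$ be the space of $L^2$-solutions for $b_0$. If $b\in\cB$ and $\psi\in\cH$, then the solution for $b$ which is equal to $\psi$ at early times is equal to some $s(b)\psi\in\cH$ at late times. The operator $s(b)$ is unitary, and isomorphic backgrounds have the same $s(b)$.

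\subsection{Families}\label{SS:families}
A \emph{family of backgrounds} is a fiber bundle $\cM\to Y$ obtained by gluing smooth maps $Y_\alpha\to\cB$, defined on an open cover of $Y$, by smooth families of isomorphisms. Outside of a set which is proper over $Y$ it is the constant family $b_0$. We include in the definition a horizontal distribution and an extension of the connections on the fibers to an even Hermitian connection on $E\to\cM$. Both are the product ones outside of such a set. A smooth map $Y\to\cB$ is regarded as a family with the product horizontal data.

As in \cite[\S10.1]{BGV}, the vertical tangent bundle has a metric connection $\n^g$. It is the Levi-Civita connection along the fibers, and $\n^g_v=\mathrm{Lie}_v+\frac12g^{-1}(\mathrm{Lie}_vg)$ for a horizontal lift $v$. We set
\[
 \n_v\DD\ :=\ \big[\,\n^\cS_v+\tfrac12\operatorname{div}v,\ \DD\,\big].
\]
Thus $\n\DD$ is a one-form on $Y$ whose values are compactly supported first order differential operators on the fibers. The same definitions apply to $g_z$.

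\subsection{The Hadamard parametrix}\label{SS:parametrix}
Let $\Gamma(x,x')$ be the signed square of the geodesic distance, which is positive for spacelike separation. The \emph{Hadamard coefficients} $V_k(x,x')$ of $\Delta:=\DD^+\DD^-$ are defined near the diagonal, in either signature, by the conditions that $V_0(x,x)=1$ and that
\[
 (4\pi u)^{-m}e^{-\Gamma/4u}\sum_{k\ge0}u^kV_k
\]
is a formal solution of $(\p_u+\Delta)(\cdot)=0$. On the set $\Gamma>0$ we put
\begin{equation}\label{E:H}
 H\ :=\ (4\pi)^{-m}\,\DD^-\sum_{k=0}^{m+2}V_k\,f_{k-m+1}(\Gamma),
\end{equation}
where, with $\psi_0$ denoting the digamma function,
\[
 f_j(\Gamma)\ :=\ \begin{cases}(-j-1)!\,(\Gamma/4)^j,&j<0,\\[2pt]
 \dfrac{(-\Gamma/4)^j}{j!}\,\big(\psi_0(j+1)-\log(\Gamma/4)\big),&j\ge0.\end{cases}
\]
The eikonal and the transport equations express the Taylor coefficients of $\Gamma$ and $V_k$ at the diagonal as polynomials in the derivatives of the coefficients of $g$, $g^{-1}$ and $\Delta$. Hence, for the metrics $g_z$, \emph{these Taylor coefficients are Laurent}.

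\subsection{Hadamard projections}\label{SS:Hadamard}
Let $P$ be an orthogonal projection on $\cH$ and let $b\in\cB$. Identify $\cH$ with $L^2(\Sigma_{t_0})$ for an early time $t_0$. The \emph{two-point function} $\Lambda=\Lambda_P$ is the kernel of $Q(t,t_0)PQ(t_0,t')$. By \eqref{E:Dt} it is also the spacetime kernel of $P\circ(G_{\rm ret}-G_{\rm adv})$, where $G_{\rm ret}$, $G_{\rm adv}$ are the Green operators of $\DD^+$. So it does not depend on the time function.

Let $\mathcal N^\pm$ be the set of null covectors which are positive, respectively negative, on $\nu$. The projection $P$ is called \emph{Hadamard} if, for $b=b_0$,
\[
 \operatorname{WF}'(\Lambda_P)\subset\mathcal N^+\times\mathcal N^+,\qquad
 \operatorname{WF}'(\Lambda_{1-P})\subset\mathcal N^-\times\mathcal N^-.
\]
We use the following standard facts, cf. \cite{SV,GS,BSloc}.
\begin{enumerate}
\item[\textbf{(H1)}] The wave front condition propagates from a neighborhood of a Cauchy hypersurface. Hence, it holds for every $b\in\cB$.
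\item[\textbf{(H2)}] For a product background, with $g=-dt^2+h$ complete and all data independent of $t$, the spectral projection $1_{[0,\infty)}(\cA)$ is Hadamard.
\item[\textbf{(H3)}] Two Hadamard two-point functions for the same operator on a globally hyperbolic manifold differ by a smooth kernel.
\item[\textbf{(H4)}] Near the diagonal there is a kernel $W$ of class $C^2$ such that $\Lambda=H+W$ on the set $\Gamma>0$.
\end{enumerate}
The last fact is the Hadamard expansion. Indeed, modulo smooth kernels $\Lambda$ is obtained by applying $\DD^-$ to the difference of a Feynman parametrix and the advanced Green operator of $\Delta$. The latter vanishes at spacelike pairs, and the terms omitted from the sum in \eqref{E:H} are of class $C^3$.

Hadamard projections exist by (H1), (H2) and the deformation argument of \cite{FNW}. We fix one from now on.

\subsection{The renormalized current}\label{SS:current}
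For a family of backgrounds we define a complex one-form on $Y$ by
\begin{equation}\label{E:theta}
 \theta\ :=\ \int\Big(\trd\big((\n\DD^+)\,W\big)+\kappa\Big)\,dV_{z},\qquad z=-i,
\end{equation}
where the integral is over the fiber. The first term is the point-split expectation value of the variation of the Dirac action. For variations of $\n^E$ it gives the current, and for variations of $g$ the stress tensor. The second term is a local covariant renormalization, which is zero if $\Phi=0$. To define it, let $\DD_\lambda:=D+\lambda\bPhi$ and let $V^{\lambda,\sigma}_m$ be the $m$-th Hadamard coefficient of $\DD_\lambda^2+\sigma\bPhi$. Then
\begin{equation}\label{E:kappa}
 \kappa\ :=\ (4\pi)^{-m}\int_0^1\frac{\p}{\p\sigma}\Big|_{\sigma=0}\strd\big((\n\DD_\lambda)\,V_m^{\lambda,\sigma}\big)\,d\lambda .
\end{equation}

\subsection{The line bundle of implementers}\label{SS:implementers}
Consider the Fock representation of the canonical anticommutation relations over $\cH$ whose vacuum $\Omega$ satisfies
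$\langle\Omega,a^*(\psi)a(\psi')\Omega\rangle=\langle\psi',P\psi\rangle$. Let $\cL_b$ be the space of bounded operators $\hat s$ on the Fock space such that
\[
 \hat s\,a(\psi)=a\big(s(b)\psi\big)\,\hat s,\qquad \hat s\,a^*(\psi)=a^*\big(s(b)\psi\big)\,\hat s,\qquad\psi\in\cH.
\]
Isomorphic backgrounds have the same space $\cL_b$. The following is proved in Section~\ref{S:reduction}.

\begin{proposition}\label{P:line}
Each $\cL_b$ is spanned by a unitary operator. For a family over $Y$, the map $\hat s\mapsto\hat s\Omega$ identifies these lines with a smooth line subbundle $\cL$ of the trivial Fock bundle over $Y$.
\end{proposition}

Let $\n^0$ be the connection on $\cL$ obtained by orthogonal projection of the trivial one. We set
\begin{equation}\label{E:connection}
 \n^\cL\ :=\ \n^0+i\operatorname{Im}\theta .
\end{equation}
A unitary section $\hat s$ is parallel if and only if $\langle\Omega,\hat s^{-1}d\hat s\,\Omega\rangle=-i\operatorname{Im}\theta$. This is Bogoliubov's requirement that the logarithmic derivative of the scattering matrix be the renormalized current.

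\subsection{The compactification}\label{SS:compactification}
Let $\cM\to Y$ be a family with compact base. The time functions of the local presentations can be glued by a partition of unity on $Y$, because a cone of timelike covectors is convex. We obtain a function on $\cM$, again denoted by $t$, and use it to define $g_z$. Let $K\subset M$ be a compact set outside of which the family, including $t$, is the constant one. After a shift we may assume that $1<t<T-1$ over $K$.

Let $J^\pm$ denote the causal future and past for $b_0$, and set $K':=J^-(K)\cap\Sigma_1$. Choose a compact connected domain $O\subset\Sigma$ with smooth boundary such that
\begin{equation}\label{E:O}
 J^+(K')\cap\{t\le T-1\}\ \subset\ \RR\times\operatorname{int}O .
\end{equation}
Let $Z$ be $O\times[0,1]$ with rounded corners. Then $\tilde\Sigma:=\p Z$ is a closed spin manifold which contains $O$, and $E$ extends to $\RR\times Z$. Choose a background on $\RR\times\tilde\Sigma$ which is equal to $b_0$ on $[\frac12,T-\frac12]\times O$ and is a product for $t\le\frac14$ and for $t\ge T-\frac14$. Inserting the given family over $K$, we obtain a spatially compact family $\tilde\cM$.

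Finally, we attach a copy of $Z$, with data independent of $y\in Y$, to each end of the region $0\le t\le T$ of $\tilde\cM$. We call these copies the past and the future \emph{cap}. The result is a bundle $\cX\to Y$ of closed connected spin manifolds. For $z>0$ we extend $g_z$ to a Riemannian metric on its fibers, which on the caps is independent of $y$. The fibers bound, together with $E$, so the index of $D_z^+$ is zero.

Let $Y=S^1$, with the bounding spin structure. Consider the reduced eta-invariant $\frac12(\eta+\dim\ker)$ of the Dirac operator of the metric $dy^2/\epsilon^2\oplus\check g$ on $\cX$, twisted by the virtual bundle $E_+-E_-$. We denote by $\xi(\cX)\in\RR/\ZZ$ its limit as $\epsilon\to0$.

We put the base first when orienting a fiber bundle. The other signs are those for which the APS theorem, \cite{APS}, reads $\operatorname{ind}=\int\hat A\ch-\xi$. We write $\ch(E)=\ch(E_+)-\ch(E_-)$. The form $\hat A$ is a polynomial in the traces of even powers of the curvature, so it is defined for every linear connection. We denote by $\TA(\n,\n')$ its transgression along the segment from $\n$ to $\n'$. Thus $d\,\TA(\n,\n')=\hat A(\n')-\hat A(\n)$.

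\begin{theorem}\label{T:main}
For every family of backgrounds $\cM\to S^1$,
\begin{equation}\label{E:main}
 \hol(\n^\cL)\ =\ \exp\Big(-2\pi i\,\Big[\,\xi(\cX)+\int_\cM\TA(\n^{\check g},\n^g)\wedge\ch(E)\,\Big]\Big).
\end{equation}
\end{theorem}

Outside of $K$ the integrand does not contain $dy$, so its top degree component has compact support. The proof of the theorem is given in Sections~\ref{S:projections}--\ref{S:holonomy}. It uses the theorem of Bismut and Freed, \cite{BF}: the determinant line bundle $\Det D_z^+=(\det\ker D^+_z)^*\otimes\det\ker D^-_z$ of the family $(\cX,g_z)$, $z>0$, has a connection $\n^{BF}_z$ such that
\begin{equation}\label{E:BF}
 (\n_z^{BF})^2=2\pi i\,\Big[\int_{\cX/Y}\hat A(\n^{g_z})\wedge\ch(E)\Big]_{(2)},
 \qquad \hol(\n_1^{BF})=e^{-2\pi i\,\xi(\cX)} .
\end{equation}
Line bundles with the same holonomies are isomorphic. So Theorem~\ref{T:main} has the following consequence.

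\begin{corollary}\label{C:curvature}
If $Y$ is compact, then $(\cL,\n^\cL)$ is isomorphic to $\Det D^+_1$ with the connection
$\n_1^{BF}+2\pi i\big[\int_{\cM/Y}\TA(\n^{\check g},\n^g)\wedge\ch(E)\big]_{(1)}$. For every family,
\begin{equation}\label{E:curvature}
 (\n^\cL)^2\ =\ 2\pi i\,\Big[\int_{\cM/Y}\hat A(\n^g)\wedge\ch(E)\Big]_{(2)} .
\end{equation}
\end{corollary}

\section{Families of projections}\label{S:projections}

In this section we work on the spatially compact family $\tilde\cM\to S^1$ and construct the projections which are used for the continuation in $z$. The time slices form a bundle of closed manifolds over the cylinder $[0,T]\times S^1$ with coordinates $(t,y)$. We denote by $\Psi^k$ the space of smooth families of classical pseudodifferential operators of order $k$ on the slices. We fix $q:=n+5$.

\subsection{A connection over the cylinder}\label{SS:cylinder}
Choose a lift of $\p_y$ which annihilates $t$. Let $\bD_y$ be a covariant derivative on $\cS^+$ along it, independent of $z$ and equal to $\p_y$ outside of $K$. Then $\bD:=dt\,\bD_t+dy\,\bD_y$ is a connection on the bundle of sections over the slices. Its curvature
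\[
 F_z\ :=\ [\bD_y,\bD_t]
\]
is a first order differential operator along the slices, supported in $K$. The commutators with $\n_t$ and $\bD_y$ preserve each $\Psi^k$.

Write the operators $\n^\cS_v+\frac12\operatorname{div}v$ on $\cS^+$ and $\cS^-$, for the horizontal lift $v$ of $\p_y$, as $\bD_y+L_z^+$ and $N^{-1}\bD_yN+L_z^-$. Then $L^\pm_z$ are first order operators on the fibers of $\tilde\cM$, supported in $K$, with Laurent coefficients. By \eqref{E:Dt},
\[
 \n_v\DD_z^+\ =\ (zN)^{-1}F_z+L_z^-\DD_z^+-\DD_z^+L_z^+ .
\]
Integrating the last term by parts we obtain, for every kernel $R$ which is $C^2$ near the diagonal,
\begin{multline}\label{E:slicing}
 \int\trd\big((\n_v\DD_z^+)R\big)\,dV_z\ =\ \int_0^T\!\!\int\trd(F_zR)\,dA\,dt\\
 +\ \int\big(\trd(L_z^-\DD_z^+R)-\trd(L_z^+R\,\DD_z^+)\big)\,dV_z .
\end{multline}

\subsection{The relative determinant line}\label{SS:Det}
Let $\Pi,\Pi'\in\Psi^0$ be idempotents with $\Pi'-\Pi\in\Psi^{-q}$. The integer $\Tr(\Pi-\Pi')$ is the index of $\Pi':\operatorname{ran}\Pi\to\operatorname{ran}\Pi'$. We make it zero by adding to $\Pi$ and $\Pi'$ constant projections on an auxiliary space $\CC^k$ with the trivial connection.

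Locally there is then an invertible $u\in1+\Psi^{-q}$ with $\Pi'=u\Pi u^{-1}$. Indeed, both blocks of $\Pi'\Pi+(1-\Pi')(1-\Pi)$ have index zero, so near a given point they are made invertible by adding smoothing operators of finite rank. Any other choice has the form $uu_1$, where $u_1$ commutes with $\Pi$. We define a line bundle $\Det(\Pi',\Pi)$ with connection by local frames $e_u$ and the rules
\begin{equation}\label{E:Det}
 e_{uu_1}=\det\big(u_1|_{\operatorname{ran}\Pi}\big)\,e_u,\qquad \n e_u=\Tr\big(\Pi\,u^{-1}[\bD,u]\big)\,e_u .
\end{equation}
They are compatible because $d\log\det(u_1|_{\operatorname{ran}\Pi})=\Tr(\Pi u_1^{-1}[\bD,u_1])$.

\begin{lemma}\label{L:Det}
\textup{(i)} $\Det(\Pi'',\Pi)\simeq\Det(\Pi'',\Pi')\otimes\Det(\Pi',\Pi)$ as bundles with connection.

\textup{(ii)} Consider a circle on which $\bD=d$. If $\Pi$ is constant, and $\Pi'$ has constant range or constant kernel, then the holonomy of $\Det(\Pi',\Pi)$ is $1$.

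\textup{(iii)} The curvature of $\Det(\Pi',\Pi)$ on the pair $(\p_y,\p_t)$ is
\[
 \Tr\Big((\Pi'-\Pi)F_z+\Pi'\big[[\bD_y,\Pi'],[\bD_t,\Pi']\big]-\Pi\big[[\bD_y,\Pi],[\bD_t,\Pi]\big]\Big).
\]
\end{lemma}

\begin{proof}
The isomorphism in (i) is $e_{u'u}\mapsto e_{u'}\otimes e_u$.

In (ii) we may assume, by (i), that $\Pi$ is the value of $\Pi'$ at one point. Set $r=\Pi'-\Pi$. If the range is constant, then $\Pi r=r$ and $r\Pi=0$, and we take $u=1-r$. If the kernel is constant, then $r\Pi=r$ and $\Pi r=0$, and we take $u=1+r$. In both cases $e_u$ is a global frame with the connection form $\pm\Tr(\Pi\,dr)=0$.

For (iii) set $\alpha=u^{-1}[\bD,u]$. Then $u^{-1}(\Pi'\bD\Pi')u=\Pi\bD\Pi+\Pi\alpha\Pi$. Hence,
\[
 u^{-1}(\Pi'\bD\Pi')^2u-(\Pi\bD\Pi)^2\ =\ [\Pi\bD\Pi,\Pi\alpha\Pi]+(\Pi\alpha\Pi)^2,
\]
with the graded commutator. The trace of the right hand side is $d\Tr(\Pi\alpha)$, which is the curvature. On the left hand side the conjugation by $u$ contributes a commutator with $u-1\in\Psi^{-q}$, whose trace is zero. It remains to note that
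\[
 (\Pi\bD\Pi)^2(\p_y,\p_t)\ =\ \Pi F_z\Pi+\Pi\big[[\bD_y,\Pi],[\bD_t,\Pi]\big]
\]
and that $\Tr(\Pi'F_z\Pi'-\Pi F_z\Pi)=\Tr\big((\Pi'-\Pi)F_z\big)$.
\end{proof}

The construction and the lemma also apply to projections on a fixed Hilbert space, with $\bD=d$ and with the trace class in place of $\Psi^{-q}$.

\subsection{Adiabatic projections}\label{SS:adiabatic}
The principal symbol of $\cA$ is a positive scalar multiple of $2\mathsf p-1$, where $\mathsf p$ is a projection. We say that $\pi\in\Psi^0$ is \emph{adiabatic of order $k$}, for a given $z\ne0$, if its principal symbol is $\mathsf p$ and
\[
 \pi^2-\pi\in\Psi^{-k},\qquad[\bD_t,\pi]\in\Psi^{1-k}.
\]
The next two lemmas hold, with the same proofs, for any compact base in place of $S^1$.

\begin{lemma}\label{L:adiabatic}
\textup{(i)} Two operators which are adiabatic of order $k$ differ by an element of $\Psi^{-k}$.

\textup{(ii)} For each $k\ge1$ there is a polynomial in $1/z$ with coefficients in $\Psi^0$, which is adiabatic of order $k$ for every $z\ne0$, and is equal to $1_{[0,\infty)}(\cA)$ near $t=0$ and near $t=T$.
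\end{lemma}

\begin{proof}
(i) Suppose that the difference has order $-j$, $1\le j<k$, and principal symbol $r$. The first condition gives $\mathsf pr+r\mathsf p=r$, and the second gives $[\mathsf p,r]=0$. So $r=0$.

(ii) For $k=1$ take any family, independent of $z$, with the principal symbol $\mathsf p$ and the prescribed values near the ends. Suppose that $\pi$ is constructed for some $k$. Let $a_1$ be the symbol of order $-k$ of $\pi^2-\pi$, and let $a_2$ be the symbol of order $1-k$ of $[\cA+z^{-1}\n_t,\pi]$. Clearly $a_1$ commutes with $\mathsf p$. Commuting $\cA+z^{-1}\n_t$ with $\pi^2-\pi$ we find
\[
 a_2\mathsf p+\mathsf pa_2-a_2\ =\ [\sigma(\cA),a_1]\ =\ 0 .
\]
Thus $a_2$ is off-diagonal with respect to $\mathsf p$, and there is a unique off-diagonal $r$ with $[\sigma(\cA),r]=-a_2$. Add to $\pi$ the image of $(1-2\mathsf p)a_1+r$ under a fixed linear quantization map. The result is adiabatic of order $k+1$. The correction is polynomial in $1/z$ and vanishes near the ends.
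\end{proof}

From now on $\pi_z$ denotes the polynomial of Lemma~\ref{L:adiabatic} for $k=q$. On $\tilde\cM$ we use the Hadamard projection $P_0:=1_{[0,\infty)}(\cA|_{t=0})$, and we set
\[
 P_t\ :=\ Q(t,0)\,P_0\,Q(0,t).
\]
This family depends on $(t,y)$. We denote by $P_t^\circ$ and $Q^\circ$ the corresponding objects for the constant family.

\begin{lemma}\label{L:Pt}
The family $P_t$ belongs to $\Psi^0$ and is adiabatic of every order for $z=-i$. For $t\ge T-1$ the difference $P_t-P_t^\circ$ is a smooth family of smoothing operators.
\end{lemma}

\begin{proof}
Let $\pi$ be an asymptotic sum of the corrections in the previous proof, for $z=-i$, with $\pi=P_0$ near $t=0$. Then $[\bD_t,\pi]$ is smoothing, and
\[
 \pi(t)-P_t\ =\ \int_0^tQ(t,t')\,[\bD_t,\pi](t')\,Q(t',t)\,dt'.
\]
The evolution operators preserve the Sobolev spaces, and each derivative in the parameters loses finitely many Sobolev orders. Hence, the integral is a smooth family of smoothing operators. The last assertion follows from Lemma~\ref{L:adiabatic}(i), which is local in $t$.
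\end{proof}

\begin{lemma}\label{L:holomorphic}
There are idempotents $\Pi_z\in\Psi^0$, $z\in\CC\setminus\{0\}$, such that $\Pi_z-\pi_z$ is a holomorphic function with values in $\Psi^{-q}$, $\Pi_{-i}=P_t$ on the whole cylinder, and $\Pi_z=P_t$ for all $z$ at $t=0$ and at $t=T$.
\end{lemma}

\begin{proof}
Set $w=1/z$ and solve
\[
 \p_wU\ =\ [\p_w\pi_z,\pi_z]\,U,\qquad U|_{w=i}=1 .
\]
This is a linear equation whose coefficient is a polynomial in $w$ with values in $\Psi^0$. So $U$ and $U^{-1}$ are entire functions with values in $\Psi^0$: one solves successively for the homogeneous components of the symbol, and treats the remainder by variation of constants. Since $\pi_z$ is idempotent modulo $\Psi^{-q}$,
\[
 \p_w(U^{-1}\pi_zU)\ =\ U^{-1}\big(\p_w\pi_z-[[\p_w\pi_z,\pi_z],\pi_z]\big)U\ \in\ \Psi^{-q}.
\]
Also $P_t-\pi_{-i}\in\Psi^{-q}$, by Lemmas~\ref{L:adiabatic} and \ref{L:Pt}, and $U=1$ near the ends. Hence, $\Pi_z:=UP_tU^{-1}$ has the required properties.
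\end{proof}

For an idempotent $\Pi\in\pi_z+\Psi^{-q}$ we have $[\bD_t,\Pi]\in\Psi^{1-q}$. So we can define a function on the cylinder by
\begin{equation}\label{E:B}
 B_z(\Pi)\ :=\ \Tr\Big((\Pi-\pi_z)F_z+\Pi\big[[\bD_y,\Pi],[\bD_t,\Pi]\big]\Big).
\end{equation}
By Lemma~\ref{L:Det}(iii) and the Stokes formula, two such idempotents satisfy
\begin{equation}\label{E:Stokes}
 \exp\iint\big(B_z(\Pi')-B_z(\Pi)\big)\,dt\,dy\ =\
 \frac{\hol\Det(\Pi',\Pi)|_{t=T}}{\hol\Det(\Pi',\Pi)|_{t=0}} .
\end{equation}

\section{Reduction to a compact Cauchy hypersurface}\label{S:reduction}

In this section we prove Proposition~\ref{P:line} and show that the holonomy is the same for $\cM$ and $\tilde\cM$. The scattering operator is local, by the finite propagation speed, but $P$ is not. The only global information about $P$ which we use is that it is an orthogonal projection. We denote $\p_y$ by a dot.

\subsection{Cut-off functions}\label{SS:cutoff}
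Identify $\cH$ with $L^2(\Sigma_1)$. A solution for $b_0$ whose Cauchy data are supported outside of $K'$ vanishes near $K$, so it is not scattered. Since $s$ is unitary, it is the direct sum of a unitary operator on $L^2(K')$ and the identity. By \eqref{E:O}, this operator on $L^2(K')$ is the same for $\cM$ and $\tilde\cM$, and we use the letter $s$ in both cases.

Set $\tilde P:=P_1=P_1^\circ$. Then
\begin{equation}\label{E:sPs}
 s\tilde Ps^{-1}\ =\ Q^\circ(1,T)\,P_T\,Q^\circ(T,1).
\end{equation}
By Lemma~\ref{L:Pt}, $s\tilde Ps^{-1}-\tilde P$ is a smooth family of smoothing operators. By (H3), applied to a small neighborhood of $\{1\}\times\operatorname{int}O$, the kernel of $P-\tilde P$ is smooth on $\operatorname{int}O\times\operatorname{int}O$.

Choose real $\chi_0,\chi\in C^\infty_c(\operatorname{int}O)$ such that $\chi_0=1$ near $K'$ and $\chi=1$ near $\supp\chi_0$. Set
\[
 r\ :=\ \chi_0(P-\tilde P)\chi_0 .
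\]
We call a bounded operator $R$ on $L^2$ \emph{regular} if $\chi_0R$ maps $L^2$ to smooth sections. In this case $\chi_0R$ is bounded from $L^2$ to every Sobolev space on $\tilde\Sigma$, and so it is of trace class.

\begin{lemma}\label{L:regular}
The operators $P-\chi\tilde P\chi$ on $\Sigma$ and $\tilde P-\chi\tilde P\chi$ on $\tilde\Sigma$ are regular.
\end{lemma}

\begin{proof}
The second operator is regular because $\tilde P$ is pseudolocal. For the first one it is enough to consider $R:=\chi_0P(1-\chi)$. Since $P^2=P=P^*$,
\[
 RR^*\ =\ \chi_0P\chi_0-\chi_0P(2\chi-\chi^2)P\chi_0 .
\]
The right hand side involves only the kernel of $P$ over $\supp\chi$. Hence, modulo smooth kernels it is equal to $\chi_0\tilde P(1-\chi)^2\tilde P\chi_0$, which is smoothing. It follows that $R^*$ is bounded from every Sobolev space of negative order to $L^2$. By duality the range of $R$ consists of smooth sections.
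\end{proof}

\subsection{A rotation}\label{SS:rotation}
On $L^2(\Sigma)\oplus L^2(\tilde\Sigma)$ consider the projection $\bP:=P\oplus\tilde P$. This space contains $\CC^2\otimes L^2(O)$. Let $j$ be the generator of the rotations of $\CC^2$, and let $\mathsf e_\phi$ be the orthogonal projection onto $(\cos\phi,\sin\phi)$, so that $\p_\phi\mathsf e_\phi=[j,\mathsf e_\phi]$. For $0\le\phi\le\pi/2$ set
\[
 \bs\ :=\ 1+\mathsf e_\phi\otimes(s-1),\qquad p\ :=\ \bs\bP\bs^{-1},\qquad J\ :=\ j\otimes\chi .
\]
The operator $\bs$ is unitary and $\p_\phi\bs=[J,\bs]$. At the endpoints $p$ is equal to $sPs^{-1}\oplus\tilde P$ and to $P\oplus s\tilde Ps^{-1}$.

\begin{lemma}\label{L:traceclass}
The difference $p-\bP$ is a smooth function of $(\phi,y)$ with values in the trace class. This holds for any compact base $Y$.
\end{lemma}

\begin{proof}
Write $\bP=1\otimes\chi\tilde P\chi+R$. By Lemma~\ref{L:regular}, $R$ is self-adjoint and regular. With $k:=\bs-1=\chi_0k\chi_0$ we have
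\[
 p-\bP\ =\ \mathsf e_\phi\otimes\chi(s\tilde Ps^{-1}-\tilde P)\chi+kR+(kR)^*+kRk^* .
\]
The first and the last terms are smooth families of smooth compactly supported kernels. The operator $kR$ maps $L^2$ to every Sobolev space, smoothly in the parameters.
\end{proof}

\subsection{Proof of Proposition~\ref{P:line}}\label{SS:prline}
By Lemma~\ref{L:traceclass} with $\phi=0$, the operator $sPs^{-1}-P$ is smooth in the trace norm. Its trace is an integer, and it is zero because $\cB$ is convex. As in Section~\ref{SS:Det}, and by polar decomposition, locally $sPs^{-1}=uPu^{-1}$ with $u$ unitary and $u-1$ smooth in the trace norm.

Such a $u$ has a canonical unitary implementer $\hat u$, \cite{AW}. The map $u\mapsto\hat u$ is a norm-smooth homomorphism, whose differential sends $\psi\langle\psi',\cdot\rangle$ to $a^*(\psi)a(\psi')$. Consequently,
\[
 \langle\hat u\Omega,d\hat u\,\Omega\rangle=\Tr(Pu^{-1}du),\qquad
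 \hat u_1\Omega=\det\big(u_1|_{\operatorname{ran}P}\big)\,\Omega\quad\text{if }[u_1,P]=0 .
\]
The operator $u^{-1}s$ commutes with $P$, so it has a unitary implementer which fixes $\Omega$. Thus $s$ is implemented. By irreducibility $\cL_b$ is a line, and $\cL_b\,\Omega=\CC\,\hat u\Omega$. This proves the proposition. Comparing with \eqref{E:Det} we also see that
\begin{equation}\label{E:L=Det}
 (\cL,\n^0)\ \simeq\ \Det(sPs^{-1},P).
\end{equation}
\hfill$\square$

\medskip
Let again $Y=S^1$. We denote by $\beta$ and $\tilde\beta$ the holonomies of $\n^0$ for $\cM$ and $\tilde\cM$, and by $\tilde\theta$ the form \eqref{E:theta} for $\tilde\cM$. By \eqref{E:sPs} and \eqref{E:L=Det},
\begin{equation}\label{E:beta}
 \tilde\beta\ =\ \hol\Det(P_T,P_T^\circ).
\end{equation}

\begin{proposition}\label{P:reduction}
We have $\theta-\tilde\theta=-\Tr(s^{-1}\dot s\,r)\,dy$ and $\beta\,e^{-\oint\theta}=\tilde\beta\,e^{-\oint\tilde\theta}$.
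\end{proposition}

\begin{proof}
Near $K\times K$ the difference of the two-point functions is the smooth kernel of $Q(t,1)\,r\,Q(1,t')$. It is annihilated by $\DD^+$ on both sides. By \eqref{E:slicing},
\[
 (\theta-\tilde\theta)(\p_y)\ =\ \int_1^T\Tr\big(Q(1,t)F_{-i}\,Q(t,1)\,r\big)\,dt .
\]
The operator $Q(1,t)\bD_yQ(t,1)$ has the $t$-derivative $-Q(1,t)F_{-i}\,Q(t,1)$. It is equal to $\p_y$ at $t=1$ and to $\p_y+s^{-1}\dot s$ at $t=T$. This proves the first formula.

We now compute the curvature of $\Det(p,\bP)$ on $(\p_\phi,\p_y)$. By Lemma~\ref{L:Det}(iii) it is $\Tr\big(p[\p_\phi p,\dot p]\big)=\Tr\big(\p_\phi p\,[\dot p,p]\big)$. Set $\Xi:=[J,\bP]$. Then $\p_\phi p=[J,p]-\bs\,\Xi\,\bs^{-1}$. The first summand contributes
\[
 \Tr\big(J\,[p,[\dot p,p]]\big)\ =\ -\Tr(J\dot p)\ =\ -\p_y\Tr\big(J(p-\bP)\big),
\]
whose integral over $S^1$ is zero.

By Lemma~\ref{L:regular} and the pseudolocality of $\tilde P$, the operator $\Xi$ is regular. Also $\bP\Xi=\Xi(1-\bP)$. So the range of $\Xi$ is preserved by $\bP$ and consists of sections which are smooth near $K'$. On this range the operator $\Upsilon:=\bs^{-1}\dot\bs=\mathsf e_\phi\otimes s^{-1}\dot s$ is defined, and $\Upsilon\Xi$ is of trace class. Differentiating $p\,\bs=\bs\bP$ we get $\bs^{-1}\dot p\,\bs=[\Upsilon,\bP]$ on this range. Hence,
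\[
 \bs^{-1}[\dot p,p]\,\bs\,\Xi\ =\ [[\Upsilon,\bP],\bP]\,\Xi\ =\ \bP\Upsilon\Xi\bP+(1-\bP)\Upsilon\Xi(1-\bP),
\]
and the second summand contributes $-\Tr(\Upsilon\Xi)$. Since $\chi_0\Xi\chi_0=[j,\mathsf e_0]\otimes r$,
\[
 \Tr(\Upsilon\Xi)\ =\ \tr\big(\mathsf e_\phi[j,\mathsf e_0]\big)\Tr(s^{-1}\dot s\,r)\ =\ \sin2\phi\ \Tr(s^{-1}\dot s\,r).
\]
The Stokes formula now gives $\tilde\beta/\beta=\exp\oint\Tr(s^{-1}\dot s\,r)\,dy$. Together with the first formula this proves the second one.
\end{proof}

\section{The holonomy formula}\label{S:holonomy}

In this section we prove Theorem~\ref{T:main}. We first express the Bismut-Freed holonomy by the same point-split formula as the Lorentzian one. Then we rewrite both in terms of the function \eqref{E:B} and continue in $z$. Until Section~\ref{SS:local} the number $z>0$ is fixed, we work on $\cX\to S^1$, and we often omit $z$ from the notation.

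\begin{lemma}\label{L:invertible}
There is a finite rank operator $R$, independent of $y$, whose kernel is smooth and is supported in the future cap in both variables, such that $\DD^++R$ is invertible for all $y\in S^1$.
\end{lemma}

\begin{proof}
By unique continuation and the compactness of $S^1$, there are finite dimensional spaces $\mathcal V^\pm$ of smooth sections, supported in the interior of the future cap, such that the orthogonal projections $\ker\DD^\pm\to\mathcal V^\pm$ are injective for all $y$. We look for $R$ in $\mathcal R:=\operatorname{Hom}(\mathcal V^+,\mathcal V^-)$. For each $y$ the induced map $\mathcal R\to\operatorname{Hom}(\ker\DD^+,\ker\DD^-)$ is onto. Since the index is zero, $\DD^++R_0$ is invertible at this $y$ for some $R_0\in\mathcal R$.

For nearby $y$ the non-invertible operators are the zeros of
\[
 \det\big(1+(R-R_0)(\DD^++R_0)^{-1}\big).
\]
This is a non-zero complex polynomial in $R$ which depends smoothly on $y$. At each zero some $R$-derivative of it, of order $\ge0$, vanishes and has a non-zero differential in $R$. So the zeros lie in countably many submanifolds of $S^1\times\mathcal R$ of real codimension two. Their projection to $\mathcal R$ has measure zero.
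\end{proof}

Set $\cG_z:=(\DD_z^++R)^{-1}$, and let $H_z$ be the parametrix \eqref{E:H} for $g_z$.

\begin{proposition}\label{P:Riemannian}
The kernel $W_z:=\cG_z-H_z$ is $C^2$ near the diagonal. If $\theta_z$ is defined by \eqref{E:theta} and \eqref{E:kappa} with $g_z$ and $W_z$, then
\[
 \hol(\n_z^{BF})\ =\ e^{-\oint\theta_z}.
\]
\end{proposition}

\begin{proof}
Consider the determinant line bundle of $\DD_\lambda^+=D^++\lambda\bPhi^+$ over $[0,1]\times S^1$. Every local family of invertible smoothing perturbations $\DD'$ of $\DD_\lambda^+$ defines a frame, and the ratio of two frames is the Fredholm determinant $\det(\DD''\DD'^{-1})$. We use the connection with the forms
\begin{equation}\label{E:omega}
 \omega\ =\ \fp\,\Tr\big((\n\DD')\,\DD'^{-1}e^{-\epsilon\DD_\lambda^+\DD_\lambda^-}\big),
\end{equation}
where $\fp$ is the constant term of the expansion in powers of $\epsilon$ and $\log\epsilon$ as $\epsilon\to0$. Two such forms differ by $d\log\det(\DD''\DD'^{-1})$, as they should. For $\lambda=0$, and for $\DD'$ which differs from $D^+$ only on the low eigenspaces, \eqref{E:omega} is the definition of $\n^{BF}$, cf. \cite{BF}, \cite[\S9.7]{BGV}. (The usual conventions for the finite part differ by an exact form, which does not affect the holonomy.)

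\emph{Step 1.} We show that the holonomy at $\lambda=1$ is given by the first term of \eqref{E:theta}. Take the global frame $\DD'=\DD^++R$, and note that $\n R=0$. Since $\cG\DD^+=1-\cG R$,
\[
 \cG\ =\ \cG e^{-\epsilon\Delta}+\DD^-\int_0^\epsilon e^{-u\Delta}\,du+O(\epsilon),
\]
with a smooth remainder. Near the diagonal the heat kernel differs from $(4\pi u)^{-m}e^{-\Gamma/4u}\sum_{k\le m+2}u^kV_k$ by $O(u^{1/2})$ in $C^3$, \cite[Theorem~2.30]{BGV}. The series for the exponential integral gives
\[
 \int_0^\epsilon u^{j-1}e^{-\Gamma/4u}\,du=f_j(\Gamma)+e_j(\Gamma,\epsilon),\qquad
 e_j:=\sum_{l\ge0}\frac{(-\Gamma/4)^l}{l!}\,\frac{\epsilon^{j-l}}{j-l},
\]
where $\epsilon^0/0$ stands for $\log\epsilon$. Hence,
\[
 W\ =\ \cG e^{-\epsilon\Delta}+(4\pi)^{-m}\DD^-\sum_{k=0}^{m+2}V_k\,e_{k-m+1}(\Gamma,\epsilon)+o(1),
\]
where the remainder is $C^2$ and tends to zero in $C^2$. Thus $W$ is $C^2$. All Taylor coefficients of $e_j$ have zero finite part. Therefore $\omega=\int\trd\big((\n\DD^+)W\big)\,dV_z$ at $\lambda=1$.

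\emph{Step 2.} Write $\dot\DD_\lambda:=\n_v\DD_\lambda$. We claim that
\begin{equation}\label{E:dlambda}
 d\omega(\p_\lambda,\p_y)\ =\ -\fp\,\frac{\p}{\p\sigma}\Big|_{\sigma=0}\Str\big(\dot\DD_\lambda\,e^{-\epsilon(\DD_\lambda^2+\sigma\bPhi)}\big).
\end{equation}
A smoothing perturbation of $\DD_\lambda$ changes the heat operator by a smoothing operator of size $O(\epsilon)$. It affects neither the regularization in \eqref{E:omega} nor the right hand side of \eqref{E:dlambda}. So we may assume locally that $\DD'=\DD^+_\lambda$. Dropping the index $\lambda$, we have
\[
 \omega=\fp\,\Tr\big((\n\DD^+)\,\mathcal E\big),\qquad
 \mathcal E:=(\DD^+)^{-1}e^{-\epsilon\DD^+\DD^-}=\int_\epsilon^\infty\DD^-e^{-u\DD^+\DD^-}du .
\]
By Duhamel's formula, applied to the last expression, the variation of $\DD^+$ in $\mathcal E$ produces a term which is symmetric in the two variations. It drops out of $d\omega$. A variation $\delta\DD^-$ changes $\mathcal E$ by $-\int_0^\epsilon e^{-u\DD^2}\delta\DD^-e^{-(\epsilon-u)\DD^2}du$. Since $\p_\lambda\DD=\bPhi$, we get
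\[
 d\omega(\p_\lambda,\p_y)\ =\ \fp\int_0^\epsilon\Str\big(\dot\DD\,e^{-u\DD^2}\bPhi\,e^{-(\epsilon-u)\DD^2}\big)\,du,
\]
which is \eqref{E:dlambda}.

By the heat expansion and \eqref{E:kappa}, the integral of \eqref{E:dlambda} over $0\le\lambda\le1$ is $-\int\kappa(\p_y)\,dV_z$. So the holonomy at $\lambda=0$ is the holonomy at $\lambda=1$ multiplied by $\exp\big(-\oint\int\kappa\,dV_z\big)$. Together with Step~1 this proves the proposition.
\end{proof}

\subsection{The Calder\'on projections}\label{SS:Calderon}
For $t\ne t'$ let $\cG(t,t')$ be the operator between the two slices whose kernel is the restriction of the kernel of $\cG_z$. By \eqref{E:Dt}, for a smooth section $\psi$ over the slice $t'$, the section $\cG(\cdot,t')\psi$ satisfies $\bD_t(\cdot)=\delta(t-t')\psi$.

The operator $\cG_z$ is a parametrix of an elliptic differential operator. By the construction of Calder\'on and Seeley, \cite{Se}, $\cG(t,t')\psi$ is smooth in all variables up to $t=t'$ from either side, and
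\[
 C_z(t)\ :=\ \cG(t+0,t)
\]
is a family in $\Psi^0$ with the principal symbol $\mathsf p$. It is an idempotent. Its range consists of the boundary values of the solutions of $(\DD^++R)\psi=0$ to the future of the slice. Its kernel consists of the boundary values of the solutions of $\DD^+\psi=0$ to the past of the slice. The caps and $R$ do not depend on $y$. Hence,
\begin{equation}\label{E:caps}
 \ker C_z(0)\ \text{ and }\ \operatorname{ran}C_z(T)\ \text{ do not depend on }y .
\end{equation}
For $t>t'$ the kernel $\cG(t,t')$ is annihilated by $\bD_t$ on both sides. Letting $t'\to t$ in these two equations we get $[\bD_t,C_z]=0$. Thus $C_z$ is adiabatic of every order, and $C_z-\pi_z\in\Psi^{-q}$ by Lemma~\ref{L:adiabatic}.

\subsection{The local terms}\label{SS:local}
We extend the notation to $z=-i$: we let $\cG_{-i}$ be the two-point function on $\tilde\cM$, and set $C_{-i}:=P_t$ and $\theta_{-i}:=\tilde\theta$. Then the following holds for all $z\in\cZ$, near the diagonal of the region $0\le t\le T$.
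\begin{enumerate}
\item[(a)] On the set $\Gamma_z>0$ we have $\cG_z=H_z+W_z$, where $W_z$ is $C^2$, and $\DD_z^+\cG_z=0=\cG_z\DD_z^+$.
\item[(b)] At pairs of distinct points of a slice, $\cG_z$ is the kernel of $C_z$.
\item[(c)] $C_z$ is an idempotent in $\pi_z+\Psi^{-q}$ which commutes with $\bD_t$.
\end{enumerate}

\begin{lemma}\label{L:Laurent}
The function $\ell_z:=\theta_z(\p_y)-\int_0^TB_z(C_z)\,dt$ on $S^1$ is Laurent in $z\in\cZ$.
\end{lemma}

\begin{proof}
By (c), $B_z(C_z)=\Tr\big(F_z(C_z-\pi_z)\big)$. This operator has order less than $-n$, so its trace is the integral of its continuous kernel over the diagonal. Apply \eqref{E:slicing} to $W_z$. We see that $\ell_z$ is the sum of the integrals, over a compact set and against Laurent densities, of $\kappa$ and of the diagonal traces of the continuous kernels
\[
 F_z(W_z-C_z+\pi_z),\qquad L_z^-\DD_z^+W_z,\qquad-L_z^+W_z\DD_z^+ .
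\]
The term $\kappa$ is Laurent by Section~\ref{SS:parametrix}. By (a) and (b), at distinct points of a slice the three kernels are equal to
\begin{equation}\label{E:three}
 F_z(\pi_z-H_z),\qquad-L_z^-\DD_z^+H_z,\qquad L_z^+H_z\DD_z^+ .
\end{equation}

In local coordinates on the slice, evaluate \eqref{E:three} at $(x,x+\rho e)$, where $e\ne0$ is fixed and $\rho\to+0$. The kernel of a classical pseudodifferential operator of integer order has an asymptotic expansion in the functions $\rho^j$ and $\rho^j\log\rho$, $j\in\ZZ$. For $F_z\pi_z$ its coefficients are Laurent, since $\pi_z$ is a polynomial in $1/z$. Every derivative of $H_z$ is a finite sum of terms $a\,\Gamma_z^{-j}$ and $a\log\Gamma_z$, where $a$ is smooth and has Laurent Taylor coefficients. Moreover,
\[
 \Gamma_z(x,x+\rho e)\ \sim\ \rho^2\,h(e,e)\,\big(1+c_1\rho+c_2\rho^2+\dots\big),
\]
where the $c_j$ are Laurent and \emph{$h(e,e)$ does not depend on $z$}. So these terms have expansions of the same form, again with Laurent coefficients.

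For each $z\in\cZ$ the kernels \eqref{E:three} have limits as $\rho\to0$. These limits must be the constant terms of the expansions. Hence, they are Laurent.
\end{proof}

The lemma and the first formula of Proposition~\ref{P:reduction} hold equally for a coordinate vector field on any base $Y$. They show, in particular, that the form $\theta$ is smooth.

\subsection{Proof of Theorem~\ref{T:main}}\label{SS:prmain}
Extend $\ell_z$ to all $z\ne0$ as a Laurent polynomial, and let $\Pi_z$ be as in Lemma~\ref{L:holomorphic}. The function
\[
 \mathsf h(z)\ :=\ \tilde\beta\,\exp\Big(-\iint B_z(\Pi_z)\,dt\,dy-\oint\ell_z\,dy\Big)
\]
is holomorphic on $\CC\setminus\{0\}$. Since $\Pi_{-i}=C_{-i}$, Lemma~\ref{L:Laurent} and Proposition~\ref{P:reduction} give
\begin{equation}\label{E:hLorentz}
 \mathsf h(-i)\ =\ \tilde\beta\,e^{-\oint\tilde\theta}\ =\ \beta\,e^{-\oint\theta}.
\end{equation}

Let $z>0$. We apply \eqref{E:Stokes} to $\Det(\Pi_z,C_z)$. At $t=0$ this bundle is $\Det(P_0,C_z(0))$. At $t=T$ it is $\Det(P_T,P_T^\circ)\otimes\Det(P_T^\circ,C_z(T))$. By \eqref{E:caps}, Lemma~\ref{L:Det} and \eqref{E:beta}, the two holonomies are $1$ and $\tilde\beta$. Hence,
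\[
 \tilde\beta\,\exp\Big(-\iint B_z(\Pi_z)\,dt\,dy\Big)\ =\ \exp\Big(-\iint B_z(C_z)\,dt\,dy\Big).
\]
By Lemma~\ref{L:Laurent} and Proposition~\ref{P:Riemannian} we conclude that $\mathsf h(z)=\hol(\n_z^{BF})$ for all $z>0$.

Now apply the curvature formula in \eqref{E:BF} to the family of metrics $g_{z'}$, with $z'$ between $1$ and $z$. A transgression form does not depend on the path of connections, modulo exact forms. Therefore,
\begin{equation}\label{E:hRiemann}
 \mathsf h(z)=e^{-2\pi i\,(\xi(\cX)+c(z))},\qquad c(z):=\int_\cM\TA(\n^{\check g},\n^{g_z})\wedge\ch(E).
\end{equation}
Here we replaced $\cX$ by $\cM$, since only the part over $K$ contributes. The function $c$ is Laurent. So both sides of \eqref{E:hRiemann} are holomorphic on $\CC\setminus\{0\}$, and the equality holds at $z=-i$ as well.

The number $c(-i)$ is real, and $|\beta|=1$. Comparing with \eqref{E:hLorentz} we see that $\oint\operatorname{Re}\theta=0$. Thus $\mathsf h(-i)$ is the holonomy of the connection \eqref{E:connection}, and \eqref{E:main} follows. \hfill$\square$

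\section{The scattering matrix and the cancellation of anomalies}\label{S:anomalies}

In this section we use Theorem~\ref{T:main} to construct the scattering matrix on the Fock space and to decide when it can be chosen invariant.

\subsection{The gauge group}\label{SS:group}
Let $G$ be a compact Lie group. Suppose that $E_\pm$ are associated with a principal $G$-bundle and unitary representations $\rho_\pm$, and write $\rho=\rho_+\oplus\rho_-$. Let $\cB_G\subset\cB$ be the convex set of backgrounds whose connection is a $G$-connection, and assume that $b_0\in\cB_G$. Isomorphisms are now required to come from the principal bundle.

Let $I$ be the component of degree $2m+2$ of $\hat A\ch(E)$, regarded as an invariant polynomial in the two curvatures. This is the \emph{anomaly polynomial}. If $I=0$, then by the APS theorem the reduced eta-invariant defines a homomorphism
\[
 \xi_\rho:\ \Omega^{\rm spin}_{2m+1}(BG)\ \to\ \RR/\ZZ .
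\]

For a smooth map $Y\to\cB_G$ let $\mathrm TI$ be the transgression of $I$ on $Y\times M$, along the segment from the connections of $b_0$ to $(\n^g,\n^E)$. The one-form $\zeta:=\int_M\mathrm TI$ is the Bardeen-Zumino term, \cite{BZ}. Its value on a variation $\dot b$ is the integral of a local expression which is linear in $\dot b$. We have $d\zeta=\int_MI$, since $I$ vanishes for the constant family for reasons of degree.

\begin{definition}\label{D:Smatrix}
A \emph{scattering matrix} is a choice of unitary operators $\bS(b)\in\cL_b$, $b\in\cB_G$, with $\bS(b_0)=1$, which is smooth along smooth maps $Y\to\cB_G$ and is \emph{causal} in the following sense. Let $b_1$, $b_2$ differ from $b$ in compact sets $K_1$, $K_2$, and let $b_{12}$ contain both changes. If $K_1$ does not meet the causal future of $K_2$ for $b$, then
\begin{equation}\label{E:causality}
 \bS(b_{12})\ =\ \bS(b_2)\,\bS(b)^{-1}\,\bS(b_1).
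\end{equation}
A scattering matrix is \emph{invariant} if $\bS(b)=\bS(b')$ whenever $b,b'\in\cB_G$ are isomorphic.
\end{definition}

Given an isomorphism $\varphi:b\to b'$, choose a path $c$ from $b$ to $b'$ in $\cB_G$ which is constant near its ends. Gluing the ends by $\varphi$ we obtain a family $\cM_\varphi\to S^1$. Its compactification $\cX_\varphi$ is the mapping torus of $\varphi$.

\begin{theorem}\label{T:Smatrix}
There is a unique scattering matrix with $\n^\cL\bS=2\pi i\,\zeta\,\bS$. For every isomorphism $\varphi:b\to b'$ it satisfies
\begin{equation}\label{E:anomaly}
 \bS(b')=\exp\Big(2\pi i\Big[\int_c\zeta-\xi(\cX_\varphi)-\int_{\cM_\varphi}\!\TA(\n^{\check g},\n^g)\wedge\ch(E)\Big]\Big)\,\bS(b).
\end{equation}
In particular, if $I=0$, then $\bS(b')=e^{-2\pi i\,\xi_\rho(\cX_\varphi)}\,\bS(b)$.
\end{theorem}

\begin{proof}
By Corollary~\ref{C:curvature} the unitary connection $\n^\cL-2\pi i\zeta$ is flat. Since $\cB_G$ is convex, it has a unique parallel section with $\bS(b_0)=1$. Along $c$ the section $e^{-2\pi i\int\zeta}\,\bS$ is parallel for $\n^\cL$, so \eqref{E:anomaly} follows from Theorem~\ref{T:main}. Both integrands in \eqref{E:anomaly} are transgressions of $I$, so they vanish if $I=0$.

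It remains to prove \eqref{E:causality}. The causal future $J_2$ of $K_2$ and the causal past $J_1$ of $K_1$ are closed and disjoint, and they are the same for all four backgrounds. Let $\psi$ be a solution for $b$, and let $\psi_k$ be the solution for $b_k$ which is equal to $\psi$ outside of $J_k$. Then $\psi_1$ on $M\setminus J_2$ and $\psi_2$ on $M\setminus J_1$ patch to a solution for $b_{12}$. Comparing its values at early and at late times we get
\[
 s(b_{12})\ =\ s(b_2)\,s(b)^{-1}s(b_1).
\]
Now let $b_1(y)$ run along the segment from $b$ to $b_1$. Left multiplication by the fixed unitary operator $\bS(b_2)\bS(b)^{-1}$ maps $\cL_{b_1(y)}$ to $\cL_{b_{12}(y)}$ and preserves $\n^0$. The forms $\theta$ and $\zeta$ are the same along the two paths, because the backgrounds and the two-point functions agree outside of $J_2$, and so near $K_1$. Hence, this multiplication preserves parallel sections. At the starting point it sends $\bS(b)$ to $\bS(b_2)$. At the end point we obtain \eqref{E:causality}.
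\end{proof}

\subsection{Four dimensions}\label{SS:four}
If $\dim M=4$, then $I=\ch_3-\frac1{24}p_1\ch_1$. So $I=0$ if and only if
\begin{equation}\label{E:cancellation}
 \str\rho(v)\ =\ 0\ =\ \str\rho(v)^3\qquad\text{for all }v\in\mathfrak g .
\end{equation}
In this case let $w_\rho:\pi_4(G)\to\RR/\ZZ$ send $u:S^4\to G$ to the value of $\xi_\rho$ on $S^1\times S^4$, with the bundle glued by $u$.

\begin{theorem}\label{T:cancellation}
Let $\dim M=4$.
\begin{enumerate}
\item[(i)] If an invariant scattering matrix exists, then \eqref{E:cancellation} holds.
\item[(ii)] If \eqref{E:cancellation} holds and $\xi_\rho=0$, then an invariant scattering matrix exists.
\item[(iii)] If $\Sigma=\RR^3$, then an invariant scattering matrix exists if and only if \eqref{E:cancellation} holds and $w_\rho=0$.
\end{enumerate}
\end{theorem}

We first record two examples.

\begin{corollary}\label{C:SM}
The fermions of the Standard Model, with arbitrary Yukawa couplings, have an invariant scattering matrix on every globally hyperbolic spin $4$-manifold. A single Weyl doublet of $SU(2)$ on $\RR^4$ has none.
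\end{corollary}

\begin{proof}
Replacing $\rho_-$ by the conjugate representation with the opposite chirality does not change \eqref{E:cancellation}. Nor does it change $\xi_\rho$, since in dimension five charge conjugation reverses the spectrum of the Dirac operator. For one generation of the Standard Model, $\rho_+\oplus\bar\rho_-$ is, up to trivial summands, the pull-back of the representation $\Lambda^2\CC^5\oplus\overline{\CC^5}$ of $SU(5)$. This representation satisfies \eqref{E:cancellation}, and $\Omega_5^{\rm spin}(BSU(5))=0$, cf. \cite{GM}. So (ii) applies. For the doublet, $w_\rho$ is half of the mod~2 index, which is non-zero on the generator of $\pi_4(SU(2))$, \cite{W82}. So (iii) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T:cancellation}}\label{SS:prcancellation}
Part (ii) follows from Theorem~\ref{T:Smatrix}. Let $\bS$ be the scattering matrix of that theorem. Any other one has the form $\bS'=e^{2\pi i\Theta}\bS$, where $\Theta$ is a smooth real function on $\cB_G$.

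\subsubsection*{Part (i)}
Suppose that $\bS'$ is invariant. Then $\n^\cL\bS'=2\pi i\,\alpha\,\bS'$ with $\alpha=\zeta+d\Theta$, and $d\alpha=\int_MI$. The connection $\n^\cL$ is natural. Hence, $\alpha$ is preserved by compactly supported gauge transformations, and by compactly supported diffeomorphisms as long as $dt$ remains timelike.

The form $\alpha$ is also local. Indeed, by \eqref{E:causality} for $\bS$ and $\bS'$, the second derivative of $\Theta$ vanishes on two variations whose supports are causally ordered as in Definition~\ref{D:Smatrix}. Any two distinct points have neighborhoods which are so ordered, in one way or the other. By a partition of unity, the second derivative vanishes whenever the supports are disjoint. By convexity, $\alpha_b(\dot b)$ depends only on $b$ near $\supp\dot b$.

Fix $v\in\mathfrak g$, a ball $U\subset M$ and a trivialization of the principal bundle over $U$. Let a metric $g$, with $dt$ timelike, and a real one-form $a$ be given on an open subset of $U$. For a one-form $\dot a$ with compact support in this subset put
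\[
 \mathsf j(\dot a)\ :=\ \alpha_b(\dot a\otimes v),
\]
where $b\in\cB_G$ is equal to $(g,\,d+a\otimes v,\,0)$ near $\supp\dot a$. By locality and gauge invariance, the linear functional $\mathsf j$ is determined locally by $g$ and $f:=da$.

It is natural under all local isometries which preserve the orientation, the time orientation and $f$. To see this, note that the germs at a point of oriented embeddings into $U$, for which the pull-back of $t$ has timelike differential and increases to the future, form a path connected set. An isotopy of a small neighborhood of the point is a finite composition of steps, each induced by a compactly supported diffeomorphism close to the identity. Each step preserves $\alpha$.

Let $\lambda\in C_c^\infty(U)$, and consider a two-parameter family $(g_y,\,a_y+x\,d\lambda)$. Then $\alpha(\p_x)=\mathsf j(d\lambda)$, and $\alpha(\p_y)$ does not depend on $x$. The part of $I$ which contains $dx$ is $dx\wedge d(\lambda\varpi)$, where
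\[
 \varpi\ =\ c_1\str\rho(v)^3\,f\wedge f+c_2\str\rho(v)\,p_1(g)
\]
and $c_1,c_2$ are non-zero universal constants. So the equation $d\alpha=\int_MI$ says that
\[
 \mu(\lambda)\ :=\ \mathsf j(d\lambda)+\int\lambda\,\varpi
\]
does not depend on $(g,f)$. Hence, the linear functional $\mu$ is invariant under the flows of compactly supported vector fields. Differentiating, we see that it vanishes on derivatives of test functions along such fields. Every test function is such a derivative. Thus $\mu=0$.

By naturality and partitions of unity, $\mathsf j$ is defined on every oriented and time oriented Lorentzian $4$-manifold $M'$ with a closed two-form $f$, and $\mathsf j(d\lambda)=-\int\lambda\varpi$. If $M'$ is closed we can take $\lambda=1$, and we get $\int_{M'}\varpi=0$. A flat torus with a symplectic form $f$ gives $\str\rho(v)^3=0$. The connected sum of a K3 surface and twelve copies of $S^1\times S^3$ has Euler characteristic zero, so it has a time oriented Lorentzian metric. Its signature is not zero. Taking $f=0$ on it we get $\str\rho(v)=0$.

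\subsubsection*{Part (iii)}
By (i) we may assume \eqref{E:cancellation}. The principal bundle is trivial, and we can take $O$ to be a ball, so that the fiber of $\cX_\varphi$ is $S^4$. An isomorphism $\varphi$ is the product of a diffeomorphism and a gauge transformation $u:S^4\to G$. The bordism class of a mapping torus is additive under products, and the diffeomorphism contributes an element of $\Omega_5^{\rm spin}=0$. By Theorem~\ref{T:Smatrix},
\[
 \bS(b')\ =\ e^{-2\pi i\,w_\rho(u)}\,\bS(b).
\]
So $\bS$ is invariant if $w_\rho=0$.

Conversely, if $\bS'$ is invariant, then $\Theta(u\cdot b)-\Theta(b)\equiv w_\rho(u)$ modulo $\ZZ$. By continuity the left hand side does not depend on $b$, and depends only on the homotopy class of $u$. Thus it defines a homomorphism $\pi_4(G)\to\RR$. Since $\pi_4(G)$ is finite, this homomorphism is zero. Hence, $w_\rho=0$. \hfill$\square$

\end{document}
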